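# ADHM data for framed sheaves of every rank on Hirzebruch surfaces, rational surfaces and resolved quotient singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartocci, Bruzzo, Lanza and Rava gave ADHM data for the Hilbert scheme of points of $\operatorname{Tot}\mathcal O_{\mathbb P^1}(-n)$, that is, for framed sheaves of rank one on the Hirzebruch surface $\Sigma_n$. We give explicit ADHM data for all ranks and all Chern classes. More generally, we prove that moduli schemes of framed torsion-free sheaves are moduli schemes of stable representations of a quiver with relations in two settings. The first is any smooth projective surface framed along a smooth rational curve of positive self-intersection. The second is a resolution of any quotient surface singularity. In each case the quiver and its relations do not depend on the rank or the Chern classes.

## 1. Introduction

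We work over $\mathbb C$. Let $\Sigma_n$ be the Hirzebruch surface with fibre $F$, negative section $E$ and section at infinity $\ell$. Let $\mathcal M^n(r,a,c)$ be the fine moduli space of torsion-free sheaves with rank $r$, $c_1=aE$ and $c_2=c$, trivialized along $\ell$. Thus $\mathcal M^n(1,0,c)=\operatorname{Hilb}^c(\operatorname{Tot}\mathcal O(-n))$.

### 1.1. Previous results

- The main theorem of [BBLR1] presents $\mathcal M^n(1,0,c)$ as a quotient of a space of matrices by $GL_c\times GL_c$. It was identified with a component of a quiver variety in [BBLR2], and that quiver variety was proved irreducible in [BBLR3]. Nested Hilbert schemes are treated in [BLD].
- For general $n$ and higher rank, a quiver description is known when $c$ takes its minimal value [BLR].
- In all ranks, quiver descriptions are known for $\mathbb P^2$ [N1], for $\Sigma_1$ [NY], and for minimal resolutions of $\mathbb C^2/G$ with $G\subset SL_2$ [KN, N2]. The last case includes $\operatorname{Tot}\mathcal O(-2)$. For $\mathbb P^2$, Gammelgaard [Ga] recently upgraded the ADHM construction to a derived equivalence.

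Monad descriptions exist for all $\mathcal M^n(r,a,c)$ [BBR] and for multiple blow-ups of $\mathbb P^2$ [He]. In [BLR] it is noted that the general $\mathcal M^n(r,a,c)$ "seem to resist" a quiver description, and the same question for multiple blow-ups is called "a challenging problem". We solve both problems.

### 1.2. New results

**Theorem A.** *Let $n\ge2$, $r\ge1$ and $a,c\in\mathbb Z$. Put*
$$v_0=c+\tfrac12na(a+1),\qquad v_1=v_0-a .$$
*If $v_0$ or $v_1$ is negative, $\mathcal M^n(r,a,c)$ is empty. Otherwise let $V_i=\mathbb C^{v_i}$ and $W=\mathbb C^r$. Consider the scheme of linear maps*
$$A_1,A_2:V_0\to V_1,\quad C_1,\dots,C_n:V_1\to V_0,\quad I:W\to V_1,\quad J_1,\dots,J_{n-1}:V_1\to W$$
*satisfying*
$$\begin{aligned}C_qA_1-C_{q+1}A_2&=0&&(1\le q\le n-1),\\ A_1C_q-A_2C_{q+1}&=IJ_q&&(1\le q\le n-1),\\ J_qA_1-J_{q+1}A_2&=0&&(1\le q\le n-2).\end{aligned}$$
*Let $P^n(r,a,c)$ be the open subscheme on which every pair of subspaces $V_i'\subset V_i$ preserved by the $A_\alpha$ and $C_q$ satisfies:*

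- *if $J_qV_1'=0$ for all $q$, then $\dim V_0'\le\dim V_1'$;*
- *if $\operatorname{im}I\subset V_1'$ and $(V'_0,V_1')\ne(V_0,V_1)$, then $\operatorname{codim}V_0'>\operatorname{codim}V_1'$.*

*Then $P^n(r,a,c)$ is a Zariski locally trivial principal $GL(V_0)\times GL(V_1)$-bundle over $\mathcal M^n(r,a,c)$, and this quotient is a GIT quotient.*

The case $n=1$ is covered by Theorem C(2) below. Both cases come from a theorem about pairs $(X,\ell)$ of the following two types.

**Type I.** $X$ is a smooth connected projective surface and $\ell\subset X$ is a smooth rational curve with $n=\ell^2>0$. We put $G=1$.

**Type II.** $G\subset GL_2$ is a finite group without pseudo-reflections. Glue the minimal resolution of $\mathbb C^2/G$ to $X^\circ=[(\mathbb P^2\setminus0)/G]$, and let $\ell=[\mathbb P^1/G]$ be the divisor at infinity. Then $X$ is this orbifold, or any iterated point blow-up of it away from $\ell$. We put $n=1$.

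In both types $U=X\setminus\ell$ is a smooth surface, and sheaves on $\ell$ are $G$-equivariant sheaves on $\mathbb P^1$. The normal bundle of $\ell$ is $\mathcal O(n)$.

Let $W\neq0$ be a finite-dimensional representation of $G$. A *$W$-framed sheaf* is a torsion-free coherent sheaf $\mathcal E$ with an isomorphism $\mathcal E|_\ell\cong W\otimes\mathcal O_\ell$. Families are flat and are parametrized by schemes of finite type.

Let $\Pi$ be the algebra of a quiver with relations whose vertex set is $\mathsf V\sqcup\operatorname{Irr}G$. The elements of $\operatorname{Irr}G$ are the *framing vertices*. If $G=1$ there is just one, written $\infty$. A module is *unframed* if it vanishes at the framing vertices.

Given integers $(\delta_i)_{i\in\mathsf V}$, put $\delta(N)=\sum_i\delta_i\dim e_iN$, where $e_i$ is the idempotent at $i$. A finite-dimensional module is *stable* if:

- **(S1)** $\delta(N)\ge0$ for every unframed submodule $N$;
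- **(S2)** $\delta(N)<0$ for every nonzero unframed quotient $N$.

For $v\in\mathbb N^{\mathsf V}$, let $\operatorname{Rep}(v,W)$ be the affine scheme of representations with $\mathbb C^{v_i}$ at the vertex $i$ and $\operatorname{Hom}_G(\rho,W)$ at the vertex $\rho$. The group $GL_v=\prod_iGL_{v_i}$ acts on it.

**Theorem B.** *For every pair $(X,\ell)$ of type I or II there are a finite quiver with finitely many relations, with algebra $\Pi$, vector bundles $T_i$ on $X$, and integers $\delta_i$ $(i\in\mathsf V)$ with the following properties.*

1. *$D(\Pi\text{-Mod})$ is equivalent to the full subcategory of $D(\operatorname{QCoh}X)$ of complexes whose derived restriction to $\ell$ has the form $W^\bullet\otimes\mathcal O_\ell$, with $W^\bullet$ a complex of $G$-modules.*
2. *For all $v$ and $W$, the stable locus $\operatorname{Rep}(v,W)^{\rm st}$ is a Zariski locally trivial principal $GL_v$-bundle over a scheme $\mathcal M(v,W)$. This scheme represents the functor of $W$-framed sheaves with $\dim\operatorname{Ext}^1(T_i,\mathcal E(-\ell))=v_i$.*
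3. *Stability coincides with King stability, and with King semistability, for $\theta_i=m\delta_i+1$, where $m$ is any integer greater than $\sum_iv_i$. Hence $\mathcal M(v,W)=\operatorname{Rep}(v,W)/\!/_\theta GL_v$, which is projective over an affine scheme.*

*In type I, $|\mathsf V|$ is the Picard number of $X$, and fixing $(v,W)$ is the same as fixing the Chern character.*

**Theorem C.** *The data of Theorem B can be chosen as follows.*

1. *Let $\ell$ be any section of a Hirzebruch surface with $\ell^2=n\ge2$. Take $T_0=\mathcal O(F)$, $T_1=\mathcal O$ and $(\delta_0,\delta_1)=(-1,1)$. The quiver is that of Theorem A, with relations*
$$C_qA_1-C_{q+1}A_2=\lambda_q,\qquad A_1C_q-A_2C_{q+1}=IJ_q+\lambda_q,\qquad J_qA_1=J_{q+1}A_2 .$$
*The constants $\lambda_q$ are defined in (5.1). They vanish for the section at infinity of $\Sigma_n$.*

2. *Let $X$ be the blow-up of $\mathbb P^2$ at distinct points $(p_{s1},p_{s2})\in\mathbb C^2$, $1\le s\le t$, with exceptional curves $E_s$, and let $\ell$ be the line at infinity. Take $T_0=\mathcal O$, $T_s=\mathcal O(E_s)$, $\delta_0=-t$ and $\delta_s=1$. The arrows are*
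$$B_\alpha:0\to0,\quad I:\infty\to0,\quad J:0\to\infty,\quad B_{s\alpha}:0\to s,\quad d_s:s\to0,\quad I_s:\infty\to s,$$
*where $\alpha=1,2$. The relations are*
$$[B_1,B_2]=IJ,\quad d_sB_{s\alpha}=B_\alpha-p_{s\alpha},\quad d_sI_s=I,\quad B_{s1}d_sB_{s2}-B_{s2}d_sB_{s1}=I_sJ .$$

3. *Let $U$ be the minimal resolution of $\mathbb C^2/G$. Then $\mathsf V$ is the set of special representations in Wunram's sense, including the trivial one. Let $\mathbb A$ be the algebra in (2) for $t=0$. Let $G$ act on $\mathbb A$ so that $B_1,B_2,I,J$ transform like $x_1,x_2,1,x_1\wedge x_2$, where $x_1,x_2$ are the coordinates on $\mathbb C^2$. Then, compatibly with composition,*
$$e_a\Pi e_b=\big(\operatorname{Hom}(\rho_a,\rho_b)\otimes e_{\bar a}\mathbb Ae_{\bar b}\big)^G .$$
*Here $\rho_a$ is the representation labelling the vertex $a$, and $\bar a=\infty$ if $a$ is a framing vertex, $\bar a=0$ otherwise.*

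To my knowledge these results are new outside the cases listed in §1.1. This includes Theorem A for $n\ge3$ and $r\ge2$, Theorem C(2) for $t\ge2$, and the higher-rank statements for all $G\not\subset SL_2$.

The proof does not use monads. We construct a non-coherent tilting sheaf in the category of complexes that are trivial along $\ell$. It is built as a tower of universal extensions, a device familiar from perpendicular categories [GL]. The treatment of blow-ups in §2 adapts an idea of Hille and Perling [HP]. Conditions (S1) and (S2) are modelled on [N2, NY].

**Conventions.** Write $D(X)=D(\operatorname{QCoh}X)$. It is generated by its compact objects, which are the perfect complexes. The dg category $\operatorname{Perf}X$ is smooth and proper, and Serre duality holds. For these standard facts on orbifolds see [HR], [BLS] and [BS]. Only the case $G=1$ is needed for Theorem A.

## 2. Admissible bundles

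Call a vector bundle $T=\bigoplus_{i\in\mathsf V}T_i$, together with integers $\delta_i$, *admissible* if:

- **(T1)** $\operatorname{Ext}^{>0}(T,T)=0$, and some $T_i$ is $\mathcal O_X$;
- **(T2)** on $\mathbb P^1$, the bundle $T|_\ell$ is a sum of copies of $\mathcal O$ and $\mathcal O(1)$;
- **(T3)** $T|_U$ generates $D(U)$;
- **(T4)** $\sum\delta_i\operatorname{rk}T_i=0$, and $h=-\sum\delta_ic_1(T_i)$ has positive degree on every complete curve in $U$.

The rank condition in (T4) can always be met by adjusting the coefficient of $\mathcal O_X$.

**Proposition 2.1.** *Every pair of type I or II has an admissible bundle. In type I it can be chosen so that $|\mathsf V|$ is the Picard number and the Chern characters of the $T_i$, $\mathcal O_\ell$ and $\mathcal O_\ell(1)$ span $H^*(X,\mathbb Q)$.*

*Proof.* **Step 1: minimal pairs of type I.** A surface of type I is rational [BHPV, V.4.3], so $H^1(\mathcal O_X)=0$. The sequence
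$$0\to\mathcal O\to\mathcal O(\ell)\to\mathcal O_\ell(n)\to0$$
shows that $|\ell|$ defines a morphism onto a nondegenerate surface in $\mathbb P^{n+1}$. Such a surface has degree at least $n=\ell^2$. So the morphism is birational onto a surface of minimal degree.

By del Pezzo's theorem [EH], the image is $\mathbb P^2$, the Veronese surface, or a rational normal scroll, possibly a cone. The morphism factors through the minimal resolution of the image, and the contracted curves miss $\ell$. Thus $(X,\ell)$ arises by point blow-ups away from $\ell$ from one of the following pairs.

- $\mathbb P^2$ with a line or a conic. Here $U$ is affine and $T=\mathcal O$ is admissible.
- A Hirzebruch surface with a section. Take $T=\mathcal O(F)\oplus\mathcal O$ and $h=F$. Conditions (T1) and (T2) are clear. Conditions (T3) and (T4) hold because $U\to\mathbb P^1$ is affine.

The last assertion of the proposition holds for these pairs. We also see that $U$ contains only finitely many complete curves, as is clearly the case in type II.

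**Step 2: minimal pairs of type II.** Let $f:U\to\mathbb C^2/G$ be the minimal resolution, with exceptional curves $E_1,\dots,E_b$. Put $M_\rho=(\rho\otimes\mathbb C[x_1,x_2])^G$.

We use the following result of Wunram and Van den Bergh [Wu, VdB]; see also [We, §§2–3]. There are irreducible representations $\rho_0=\mathbb C,\rho_1,\dots,\rho_b$, called special, such that:

- the sheaves $f^*M_{\rho_i}/\text{torsion}$ are vector bundles whose sum generates $D(U)$ and has no higher self-extensions;
- for $i\ge1$, the $i$-th bundle has degree $1$ on $E_i$ and degree $0$ on the other $E_j$.

The references work over the completion at the origin. This suffices by flat base change, since $f$ is an isomorphism elsewhere.

Glue the $i$-th bundle to $\rho_i\otimes\mathcal O_{X^\circ}$ to obtain $T_i$. Then (T2)–(T4) hold, with $\delta_i=-1$ for $i\geq1$. Moreover,

$$\text{every endomorphism of }T\text{ over }(\mathbb C^2\setminus0)/G\text{ extends uniquely to }U.\tag{2.1}$$

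Indeed, by Hartogs' theorem it is an endomorphism of $\bigoplus M_{\rho_i}$, and $f^*(-)/\text{torsion}$ is a functor.

Let $\mathcal H=\mathcal End\,T$ and $k\ge1$. A section of $\mathcal H(k\ell)|_\ell$ is an invariant matrix of homogeneous polynomials of degree $k$. By (2.1) it lifts to a section of $\mathcal H(k\ell)$. Also $H^{>0}(\mathcal H(k\ell)|_\ell)=0$. Hence $H^j(\mathcal H((k-1)\ell))\cong H^j(\mathcal H(k\ell))$ for $j\ge1$. Passing to the colimit gives $H^j(X,\mathcal H)=H^j(U,\mathcal H)=0$. This proves (T1).

**Step 3: blow-ups.** Let $T$ be admissible on $X$. Let $p:\hat X\to X$ be the blow-up at $x\in U$, with exceptional curve $E$. We have $Rp_*\mathcal O(E)=\mathcal O$ and $Rp_*\mathcal O(-E)=\mathcal I_x$. By (T1), the only higher Ext group among $p^*T$ and $\mathcal O(E)$ that can be nonzero is
$$\operatorname{Ext}^1(\mathcal O(E),p^*T)=H^1(T\otimes\mathcal I_x).$$
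A basis of this space, of size $g$, defines an extension
$$0\to(p^*T)^{\oplus g}\to T'\to\mathcal O(E)\to0 .$$

The connecting map $\operatorname{Hom}((p^*T)^{\oplus g},p^*T)\to\operatorname{Ext}^1(\mathcal O(E),p^*T)$ is onto, so $\operatorname{Ext}^{>0}(T',p^*T)=0$. The long exact sequences also give $\operatorname{Ext}^{>0}(p^*T,T')=0$ and $\operatorname{Ext}^{>0}(T',\mathcal O(E))=0$. It follows that $\operatorname{Ext}^{>0}(T',T')=0$. Thus $\hat T=p^*T\oplus T'$ satisfies (T1).

The extension splits on $\ell$, which gives (T2). Orlov's blow-up decomposition [Or] gives (T3), because $\mathcal O_E(-1)=\mathcal O(E)/\mathcal O$. For (T4) take $\hat h=k\,p^*h-E$ with $k\gg0$, which is an integral combination of the first Chern classes of the summands of $\hat T$. The last assertion of the proposition is preserved. ∎

Fix such a $T$ from now on. Applied to distinct points of $\mathbb C^2\subset\mathbb P^2$, Step 3 always has $g=0$ and gives the bundle of Theorem C(2). For that bundle $h=-\sum E_s$ satisfies (T4).

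## 3. The tilting sheaf

Let $\iota:\ell\to X$ be the inclusion and $z\in H^0(\mathcal O(\ell))$ an equation of $\ell$. Put
$$S=\bigoplus_{\rho\in\operatorname{Irr}G}\rho\otimes\mathcal O_\ell(1),\qquad \mathcal P=T\oplus\bigoplus_{\rho\in\operatorname{Irr}G}\rho\otimes\mathcal O_\ell,$$
$$\mathcal D=\{\mathcal G\in D(X):R\operatorname{Hom}(S,\mathcal G)=0\}.$$
If $\mathcal G=\mathcal E(-\ell)[1]$, then $\iota^!\mathcal G=L\iota^*\mathcal E$. Therefore
$$R\operatorname{Hom}(\rho\otimes\mathcal O_\ell(j),\mathcal G)=\operatorname{Hom}_G\big(\rho,R\Gamma(\mathbb P^1,L\iota^*\mathcal E\otimes\mathcal O(-j))\big).\tag{3.1}$$
Beilinson's resolution on $\mathbb P^1$ now gives
$$\mathcal G\in\mathcal D\iff R\Gamma(\mathbb P^1,L\iota^*\mathcal E)\otimes\mathcal O\to L\iota^*\mathcal E\ \text{ is an isomorphism.}\tag{3.2}$$
So, up to twist and shift, $\mathcal D$ is the category in Theorem B(1).

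For a sheaf $\mathcal G$, put $\mathcal G[z]=\ker(z:\mathcal G\to\mathcal G(\ell))$, and write $\mathcal G|_\ell$ for the underived restriction. Call a coherent sheaf $\mathcal G$ *good* if:

- $\mathcal G[z]$ is a trivial vector bundle on $\mathbb P^1$;
- $\mathcal G|_\ell$ is a globally generated vector bundle on $\mathbb P^1$;
- $\operatorname{Ext}^{>0}(T,\mathcal G)=0$.

By (T1) and (T2), $\mathcal P$ is good.

Let $\mathcal G$ be good. Let $\mathcal F=Y\otimes\mathcal O_\ell(j)$, where $Y$ is a finite-dimensional $G$-module and $j\in\{0,1\}$. The complex $\iota^!\mathcal G$ has cohomology $\mathcal G[z]$ in degree $0$ and $\mathcal G|_\ell(n)$ in degree $1$. The functor $\operatorname{Ext}^1_\ell(\mathcal F,-)$ vanishes on both sheaves. Hence, naturally in $\mathcal G$,
$$\operatorname{Ext}^1_X(\mathcal F,\mathcal G)=\operatorname{Hom}_\ell(\mathcal F,\mathcal G|_\ell(n)),\qquad\operatorname{Ext}^{\ge2}_X(\mathcal F,\mathcal G)=0,\qquad\operatorname{Hom}(S,\mathcal G)=0.\tag{3.3}$$
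The first identification sends an extension to the connecting map of the snake lemma for multiplication by $z$.

Now take $Y=H^0(\mathbb P^1,\mathcal G|_\ell(n-1))$. By (3.3), the evaluation map $\partial:Y\otimes\mathcal O(1)\to\mathcal G|_\ell(n)$ defines an extension
$$0\to\mathcal G\to\mathcal G^+\to Y\otimes\mathcal O_\ell(1)\to0 .$$

**Lemma 3.1.** *The sheaf $\mathcal G^+$ is good, $\mathcal G^+|_\ell=Y\otimes\mathcal O(1)$, and the map $\mathcal G|_\ell\to\mathcal G^+|_\ell$ is zero.*

*Proof.* The snake lemma gives the exact sequence
$$0\to\mathcal G[z]\to\mathcal G^+[z]\to Y\otimes\mathcal O(1)\xrightarrow{\ \partial\ }\mathcal G|_\ell(n)\to\mathcal G^+|_\ell(n)\to Y\otimes\mathcal O(n+1)\to0 .$$
Since $n\ge1$, the bundle $\mathcal G|_\ell(n-1)$ is globally generated. So $\partial$ is onto, which proves the assertions about $\mathcal G^+|_\ell$.

The bundle $(\ker\partial)(-1)$ has no cohomology on $\mathbb P^1$, so $\ker\partial$ is trivial. Thus $\mathcal G^+[z]$ is an extension of trivial bundles on $\mathbb P^1$, and is trivial. Finally, $\operatorname{Ext}^{>0}(T,S)=0$ by (T2), so $\operatorname{Ext}^{>0}(T,\mathcal G^+)=0$. ∎

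Define
$$\mathcal P_0=\mathcal P,\qquad\mathcal P_{k+1}=\mathcal P_k^+,\qquad\widetilde{\mathcal P}=\bigcup_k\mathcal P_k,\qquad\Pi=\operatorname{End}(\widetilde{\mathcal P})^{\rm op}.$$
With $Y_k=H^0(\mathbb P^1,\mathcal P_k|_\ell(n-1))$, we have
$$\mathcal P_{k+1}|_\ell=\mathcal P_{k+1}/\mathcal P_k=Y_k\otimes\mathcal O(1).\tag{3.4}$$
The construction respects direct sums. So the summands of $\mathcal P$ give a complete set of orthogonal idempotents $e_i,e_\rho\in\Pi$.

**Theorem 3.2.** *The sheaf $\mathcal P\oplus S$ generates $D(X)$. The sheaf $\widetilde{\mathcal P}$ lies in $\mathcal D$, and*
$$\Psi=R\operatorname{Hom}(\widetilde{\mathcal P},-):\mathcal D\to D(\Pi\text{-Mod})$$
*is an equivalence. The underlying complex of $\Psi\mathcal G$ is $R\operatorname{Hom}(\mathcal P,\mathcal G)$.*

*Proof.* Suppose $R\operatorname{Hom}(\mathcal P\oplus S,\mathcal G)=0$. By (3.1) and (3.2), $\iota^!\mathcal G=0$, so $z:\mathcal G\to\mathcal G(\ell)$ is an isomorphism. Hence $\mathcal G=\operatorname{colim}_k\mathcal G(k\ell)$ is the direct image of $\mathcal G|_U$. Then $R\operatorname{Hom}_U(T,\mathcal G)=0$, and $\mathcal G=0$ by (T3).

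Ext groups out of a perfect complex commute with the union $\bigcup\mathcal P_k$. Let $\mathcal F=\rho\otimes\mathcal O_\ell(j)$ with $j\in\{0,1\}$. By (3.3) and Lemma 3.1, every transition map
$$\operatorname{Ext}^1(\mathcal F,\mathcal P_k)\to\operatorname{Ext}^1(\mathcal F,\mathcal P_{k+1})$$
is zero. Together with the other vanishings in (3.3) and the goodness of the $\mathcal P_k$, this gives
$$R\operatorname{Hom}(S,\widetilde{\mathcal P})=0,\qquad\operatorname{Ext}^{>0}(\mathcal P,\widetilde{\mathcal P})=0 .$$

By (3.4), $\widetilde{\mathcal P}/\mathcal P$ lies in the localizing subcategory generated by $S$. So $R\operatorname{Hom}(\widetilde{\mathcal P},\mathcal G)=R\operatorname{Hom}(\mathcal P,\mathcal G)$ for all $\mathcal G\in\mathcal D$.

The category $\mathcal D$ is closed under direct sums because $S$ is compact. We have shown that $\widetilde{\mathcal P}$ is a compact generator of $\mathcal D$ whose derived endomorphisms are concentrated in degree $0$. Derived Morita theory [Ke] gives the equivalence. ∎

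**Proposition 3.3.** *The algebra $\Pi$ is finitely presented.*

*Proof.* We use three facts about homotopically finitely presented (hfp) dg categories [TV; Ef, §2]:

- a smooth and proper dg category is hfp;
- the quotient of an hfp dg category by one object is hfp;
- a dg algebra that is Morita equivalent to an hfp dg category is hfp.

The category $\mathcal D$ is the quotient of $D(X)$ by the localizing subcategory generated by $S$. By [Ne], its compact objects form the idempotent completion of $\operatorname{Perf}(X)/S$. Theorem 3.2 therefore shows that $\Pi$ is hfp as a dg algebra.

Write $\Pi$ as a filtered colimit of finitely presented algebras $\Pi_\beta$. Since $\Pi$ is hfp, its identity factors through some $\Pi_\beta$ in the homotopy category of dg algebras. Applying $H^0$ shows that $\Pi$ is a retract of $\Pi_\beta$. Hence $\Pi$ is finitely presented. ∎

Take as arrows the elements $e_axe_b$, with $x$ running over a finite generating set. This presents $\Pi$ by a finite quiver with finitely many relations, and proves Theorem B(1). The explicit presentations in §5 do not depend on Proposition 3.3.

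## 4. The moduli schemes

Let $R$ be a finitely generated commutative $\mathbb C$-algebra and $X_R=X\times\operatorname{Spec}R$. By flat base change, (3.1), (3.2) and the proof of Theorem 3.2 hold on $X_R$. We obtain equivalences
$$\Psi_R:\mathcal D_R\to D((\Pi\otimes R)\text{-Mod}).$$
They commute with derived base change in $R$, because their underlying functor is $R\operatorname{Hom}(\mathcal P\otimes R,-)$ and $\mathcal P$ is perfect.

**Lemma 4.1.** *If $\mathcal G\in\mathcal D_R$ and $\Psi_R\mathcal G$ is perfect over $R$, then $\mathcal G$ is perfect on $X_R$.*

*Proof.* The thick subcategory generated by the compact generator $\mathcal P\oplus S$ is $\operatorname{Perf}X$. Hence $R\Gamma(X_R,K'\otimes\mathcal G)$ is perfect over $R$ for every $K'\in\operatorname{Perf}X$.

By smoothness, the structure sheaf of the diagonal of $X$ lies in the thick subcategory generated by the products $K\boxtimes K'$ of perfect complexes. Applying the corresponding integral transforms, we see that $\mathcal G$ lies in the thick subcategory generated by the complexes $K\otimes_{\mathbb C}R\Gamma(X_R,K'\otimes\mathcal G)$. These are perfect. ∎

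**Lemma 4.2.** *Let $\mathcal E$ be a $W$-framed sheaf. Then $\mathcal E(-\ell)[1]\in\mathcal D$, and its image under $\Psi$ is a module $M$ with*
$$e_iM=\operatorname{Ext}^1(T_i,\mathcal E(-\ell)),\qquad e_\rho M=\operatorname{Hom}_G(\rho,W).$$

*Proof.* Since $\mathcal E$ is torsion-free, $L\iota^*\mathcal E=W\otimes\mathcal O$. In particular $\mathcal E$ is locally free near $\ell$. By (3.1) and (3.2), it remains to show that $\operatorname{Ext}^j(T,\mathcal E(-\ell))=0$ for $j=0,2$. By Serre duality, this says that
$$\mathcal Hom(T,\mathcal E(-\ell))\qquad\text{and}\qquad\mathcal Hom(\mathcal E,T\otimes\omega_X(\ell))$$
have no nonzero sections.

Both sheaves are torsion-free and locally free near $\ell$. On $\mathbb P^1$ they are sums of line bundles of negative degree, by (T2) and because $\omega_X(\ell)|_\ell$ has degree $-2$. The conormal bundle of $\ell$ is also negative. So any section vanishes to all orders along $\ell$, and is therefore zero. ∎

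**Proposition 4.3.** *Let $M=\Psi(\mathcal E(-\ell)[1])$ be a finite-dimensional $\Pi$-module. Then $M$ is stable if and only if the complex $\mathcal E$ is a torsion-free sheaf.*

*Proof.* Let $\operatorname{Coh}_c$ be the category of coherent sheaves whose support misses $\ell$. It is contained in $\mathcal D$. A sheaf $Z\in\operatorname{Coh}_c$ has support of dimension at most $1$. So $\Psi Z$ has cohomology only in degrees $0$ and $1$, and these cohomology modules $\Psi^0Z,\Psi^1Z$ are finite-dimensional and unframed.

Let $[Z]$ be the $1$-cycle of $Z$. Riemann–Roch gives
$$\chi(T_i,Z)=\operatorname{rk}T_i\cdot\chi(Z)-c_1(T_i)\cdot[Z],\qquad\text{hence}\qquad\delta(\Psi^0Z)-\delta(\Psi^1Z)=h\cdot[Z].\tag{4.1}$$

Call a module *positive* if it is isomorphic to $\Psi Z$ for some $Z\in\operatorname{Coh}_c$, and *negative* if it is isomorphic to $\Psi Z[1]$ for some $Z\in\operatorname{Coh}_c$. By (4.1) and (T4), $\delta\ge0$ on positive modules. A nonzero negative module comes from a sheaf $Z$ with $\operatorname{Ext}^1(T,Z)\neq0$, so $[Z]\ne0$. Thus $\delta<0$ on nonzero negative modules.

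**A torsion pair.** There are no nonzero maps from negative to positive modules, since $\operatorname{Hom}(Z[1],Z')=0$ for sheaves $Z,Z'$.

Let $N$ be a finite-dimensional unframed module. By Lemma 4.1, (3.1) and (3.2), $\Psi^{-1}N$ is a bounded complex with cohomology sheaves $Z^q\in\operatorname{Coh}_c$. The spectral sequence $\Psi^pZ^q\Rightarrow H^{p+q}(N)$ has two adjacent columns, so it degenerates. Thus $\Psi^pZ^q=0$ unless $p+q=0$, and there is an exact sequence
$$0\to\Psi Z^{-1}[1]\to N\to\Psi Z^0\to0 .$$
So the negative and positive modules form a torsion pair in the category of finite-dimensional unframed modules. In particular, quotients of negative modules are negative, and submodules of positive modules are positive. The signs of $\delta$ now give:

- (S1) holds if and only if $\operatorname{Hom}(N,M)=0$ for all negative $N$;
- (S2) holds if and only if $\operatorname{Hom}(M,N)=0$ for all positive $N$.

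**Torsion-free implies stable.** Put $\mathcal G=\mathcal E(-\ell)[1]$. If $\mathcal E$ is a torsion-free sheaf, then $\operatorname{Hom}(Z[1],\mathcal G)=0=\operatorname{Hom}(\mathcal G,Z)$ for all $Z\in\operatorname{Coh}_c$. So $M$ is stable.

**Stable implies torsion-free.** By Lemma 4.1, $\mathcal E$ is perfect. By (3.1) and (3.2), $L\iota^*\mathcal E$ is a vector bundle, so $\mathcal E$ is a vector bundle near $\ell$. Therefore the sheaves $\mathcal H^j(\mathcal G)$ for $j\ne-1$, and the torsion subsheaf of $\mathcal H^{-1}(\mathcal G)$, lie in $\operatorname{Coh}_c$.

Suppose the highest cohomology sheaf of $\mathcal G$ is in degree $j\ge0$. Then there is a nonzero map $\mathcal G\to\mathbb C_x[-j]$ for some $x\in U$. The module $\Psi\mathbb C_x$ is positive. So this map is impossible for degree reasons if $j>0$, and by (S2) if $j=0$.

Suppose the lowest cohomology sheaf $Z$ of $\mathcal G$ is in degree $j\le-2$. Then there is a nonzero map $Z[-j]\to\mathcal G$. But $\Psi Z[-j]$ lies in negative degrees, so it has no nonzero map to $M$.

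Thus $\mathcal E$ is a sheaf. Let $Z$ be the torsion subsheaf of $\mathcal E(-\ell)$. For every module $N$ we have $\operatorname{Hom}(\Psi Z[1],N)=\operatorname{Hom}(\Psi^1Z,N)$. The left side vanishes when $N$ is positive, so $\Psi^1Z$ is negative. Taking $N=M$ and using (S1) gives $\operatorname{Hom}(Z[1],\mathcal G)=0$. Hence $Z=0$. ∎

**Proof of Theorem B(3).** Following [CB], merge the framing vertices into one vertex of dimension $1$, and give it the weight $-\sum\theta_iv_i$. King's criterion [Ki] says that $M$ is semistable if and only if $\theta\ge0$ on unframed submodules and $\theta\le0$ on unframed quotients. It is stable in King's sense if these inequalities are strict on nonzero modules.

For a nonzero unframed subquotient $N$ of $M$ we have
$$\theta(N)=m\,\delta(N)+\dim N,\qquad 0<\dim N<m .$$
Thus $\theta(N)>0$ if $\delta(N)\ge0$, and $\theta(N)<0$ otherwise. So both of King's notions coincide with (S1) and (S2). ∎

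**Proof of Theorem B(2).** By part (3) the stable locus is open, and its $GL_v$-orbits are closed in it and have trivial stabilizers. By Luna's slice theorem it is a principal bundle over its GIT quotient $\mathcal M(v,W)$. Every principal $GL_v$-bundle is Zariski locally trivial.

An $R$-point of $\mathcal M(v,W)$ is therefore an isomorphism class of the following data:

- a $(\Pi\otimes R)$-module $M$, with each $e_iM$ projective of rank $v_i$ over $R$, whose fibres at closed points are stable;
- identifications $e_\rho M=\operatorname{Hom}_G(\rho,W)\otimes R$.

Let $\mathcal E$ be a family of $W$-framed sheaves over $R$. It is a perfect complex on $X_R$. Multiplication by $z$ is injective on its fibres, hence on $\mathcal E$ by flatness. So $L\iota^*\mathcal E=W\otimes\mathcal O$ and $\mathcal E(-\ell)[1]\in\mathcal D_R$.

The complex $M=\Psi_R(\mathcal E(-\ell)[1])$ is perfect over $R$. Its derived fibres lie in degree $0$ by Lemma 4.2, so $M$ is a module and is projective over $R$. Its fibres are stable by Proposition 4.3. By (3.1) and (3.2), a framing is the same thing as a choice of the identifications of the $e_\rho M$.

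Conversely, let $M$ be an $R$-point and put $\mathcal E=(\Psi_R^{-1}M)(\ell)[-1]$. This complex is perfect by Lemma 4.1. Its derived restrictions to the closed fibres are torsion-free sheaves by Proposition 4.3. Hence it is a sheaf that is flat over $R$ [Br, Lemma 4.3]. It is framed by (3.1) and (3.2).

The two constructions are mutually inverse and commute with base change. So $\mathcal M(v,W)$ represents the moduli functor. ∎

Finally, $v_i=-\chi(T_i,\mathcal E(-\ell))$ by Lemma 4.2, and $\chi(\mathcal O_\ell(j),\mathcal E(-\ell))$ depends only on $W$. In type I, Proposition 2.1 and the nondegeneracy of the Euler form show that $(v,W)$ and $\operatorname{ch}\mathcal E$ determine each other. This completes the proof of Theorem B.

## 5. The equations

### 5.1. Symbols

In §§5.1–5.3 we have $G=1$, and the $T_i$ are line bundles. Fix a basis $y_1,y_2$ of $H^0(\mathcal O_\ell(1))$. For a line bundle $\mathcal L$ on $X$ with an identification $\mathcal L|_\ell=\mathcal O(d)$, put
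$$\Gamma(\mathcal L)=H^0(\widetilde{\mathcal P}\otimes\mathcal L),\qquad\Gamma_k(\mathcal L)=H^0(\mathcal P_k\otimes\mathcal L).$$
Since $\Pi=\operatorname{Hom}(\mathcal P,\widetilde{\mathcal P})$, we have
$$e_i\Pi=\Gamma(T_i^{-1}),\qquad e_\infty\Pi=\ker\big(z:\Gamma(\mathcal O)\to\Gamma(\mathcal O(\ell))\big).$$
A linear map between these spaces that commutes with $\operatorname{End}\widetilde{\mathcal P}$ is left multiplication by a unique element of $\Pi$. We shall define the arrows by such maps.

Restriction to $\ell$ gives *symbol maps* $\sigma_k:\Gamma_k(\mathcal L)\to H^0(\mathcal P_k|_\ell(d))$. They have the following properties.

**(F1)** They are compatible with multiplication by sections of line bundles. By (3.4), $\ker\sigma_{k+1}=\Gamma_k(\mathcal L)$.

**(F2)** If $d=-1$, then $z:\Gamma(\mathcal L)\to\Gamma(\mathcal L(\ell))$ is bijective. For $u\in\Gamma_k(\mathcal L(\ell))$ we have $z^{-1}u\in\Gamma_{k+1}(\mathcal L)$, and $\sigma_{k+1}(z^{-1}u)=\sigma_k(u)$ in $Y_k$.

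To see this, note that the cokernel of $z:\mathcal L^{-1}(-\ell)\to\mathcal L^{-1}$ is $S$. So bijectivity follows from $\widetilde{\mathcal P}\in\mathcal D$. If $w\in\Gamma_{j+1}(\mathcal L)$, then $zw\in\Gamma_j(\mathcal L(\ell))$ and $\sigma_j(zw)=\sigma_{j+1}(w)$, because the snake map is the evaluation map. The remaining assertions follow from (F1) by descending induction on $j$.

**(F3)** If $w\in\Gamma_{k+1}(\mathcal O)$ and $zw=0$, then $\partial\sigma_{k+1}(w)=0$. By the Koszul sequence on $\mathbb P^1$, the symbol $\sigma_{k+1}(w)$ therefore lies in the image of the injection
$$\kappa:H^0(\mathcal P_k|_\ell(n-2))\to Y_k\otimes H^0(\mathcal O(1)),\qquad g\mapsto y_2g\otimes y_1-y_1g\otimes y_2 .$$

We obtain a **basis criterion**. Suppose we are given, for each $k\ge0$, a family of elements of $\operatorname{Hom}(\mathcal P,\mathcal P_k)$, said to have degree $k$, each lying in some $e_a\Pi$. By (F1), (F3) and induction on $k$, together they form a basis of $\Pi$ provided that:

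- those of degree $0$ form a basis of $\operatorname{End}\mathcal P$;
- the symbols of those of degree $k+1$ in $e_i\Pi$ form a basis of $H^0((\mathcal P_{k+1}\otimes T_i^{-1})|_\ell)$;
- the symbols of those of degree $k+1$ in $e_\infty\Pi$ form a basis of $\operatorname{im}\kappa$.

Paths are written as compositions, from right to left.

### 5.2. Proof of Theorems C(1) and A

Regard $y_1,y_2$ as a basis of $H^0(\mathcal O(F))$. The sheaf $\mathcal O(-F)$ has no cohomology. So for $1\le q\le n$ there is a unique $c_q\in H^0(\mathcal O(\ell-F))$ restricting to $y_1^{q-1}y_2^{n-q}$ on $\ell$. The section $y_1c_q-y_2c_{q+1}$ vanishes on $\ell$, so
$$y_1c_q-y_2c_{q+1}=\lambda_qz\qquad\text{with }\lambda_q\in\mathbb C.\tag{5.1}$$
For the section at infinity of $\Sigma_n$ we have $c_q=s_E\,y_1^{q-1}y_2^{n-q}$, where $s_E$ is a suitably scaled equation of $E$. In that case $\lambda_q=0$.

**The relations hold.** Here $e_0\Pi=\Gamma(\mathcal O(-F))$ and $e_1\Pi=\Gamma(\mathcal O)$. Define
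$$A_\alpha w=y_\alpha w,\qquad C_qu=z^{-1}(c_qu),$$
and let $I:e_\infty\Pi\to e_1\Pi$ be the inclusion.

Equation (5.1) gives $C_qA_1-C_{q+1}A_2=\lambda_q$. It also gives $z(A_1C_q-A_2C_{q+1}-\lambda_q)=0$. Hence there is a unique $J_q$ with
$$IJ_q=A_1C_q-A_2C_{q+1}-\lambda_q .$$
For $q\le n-2$ we get
$$I(J_qA_1-J_{q+1}A_2)=A_1(C_qA_1-C_{q+1}A_2-\lambda_q)-A_2(C_{q+1}A_1-C_{q+2}A_2-\lambda_{q+1})=0 .$$
Since $I$ is injective on $e_\infty\Pi$, the third relation holds in $\Pi$. So we have a homomorphism $\Pi'\to\Pi$, where $\Pi'$ is the algebra presented in Theorem C(1).

**A spanning set of $\Pi'$.** Call a path *normal* if it contains no $IJ_q$, and no $C_qA_2$ or $J_qA_2$ with $q\ge2$. The relations rewrite each forbidden subpath. Each rewriting lowers the pair (number of letters $J$, number of letters $A_2$) in lexicographic order. So the normal paths span $\Pi'$. It suffices to show that they map to a basis of $\Pi$.

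Let the degree of a path be its number of letters $C$ and $J$. By (F2), a path of degree $k$ maps into $\operatorname{Hom}(\mathcal P,\mathcal P_k)$. The normal paths of degree $0$ are $e_0,e_1,e_\infty,A_1,A_2,I$, and they form a basis of $\operatorname{End}\mathcal P$. The normal paths of degree $k+1$ are:

- $C_qu$ and $J_qu$, where $u$ is normal of degree $k$ with target $1$, and $q=1$ if the leftmost letter of $u$ is $A_2$;
- $A_\alpha w$, where $w$ is normal of degree $k+1$ with target $0$.

**Their symbols.** We prove the following statement by induction on $k$.

> $(*_k)$ The bundle $\mathcal P_k|_\ell$ is the direct sum of the following line bundles: one copy of $\mathcal O(1)$, embedded by $\sigma_k(w)$, for each normal path $w$ of degree $k$ with target $0$; and, when $k=0$, two copies of $\mathcal O$, embedded by $\sigma_0(e_1)$ and $\sigma_0(I)$.

Statement $(*_0)$ is clear. Assume $(*_k)$, and let $d\ge0$. Checking one summand at a time, we see that $H^0(\mathcal P_k|_\ell(d))$ has the basis
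$$y_1^{q-1}y_2^{d+1-q}\,\sigma_k(u),\qquad1\le q\le d+1,\tag{5.2}$$
where $u$ is normal of degree $k$ with target $1$, and $q=1$ if the leftmost letter of $u$ is $A_2$. By (F1) and (F2),
$$\sigma_{k+1}(C_qu)=y_1^{q-1}y_2^{n-q}\sigma_k(u),\qquad\sigma_{k+1}(J_qu)=\kappa\big(y_1^{q-1}y_2^{n-1-q}\sigma_k(u)\big).$$

By (5.2) with $d=n-1$, the symbols of the normal paths $C_qu$ form a basis of $Y_k$. By (3.4), this proves $(*_{k+1})$. It also shows that the symbols $\sigma_{k+1}(A_\alpha w)=\sigma_{k+1}(w)\otimes y_\alpha$ form a basis of $H^0(\mathcal P_{k+1}|_\ell)$. By (5.2) with $d=n-2$, the symbols of the normal paths $J_qu$ form a basis of $\operatorname{im}\kappa$.

The basis criterion gives $\Pi'\cong\Pi$, which is Theorem C(1).

For a sheaf in $\mathcal M^n(r,a,c)$, Riemann–Roch and $K_{\Sigma_n}\cdot E=n-2$ give
$$-\chi(\mathcal E(-\ell-F))=c+\tfrac12na(a+1)=v_0,\qquad-\chi(\mathcal E(-\ell))=v_0-a=v_1 .$$
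These numbers are nonnegative by Lemma 4.2. The two conditions in Theorem A are (S1) and (S2) for $(\delta_0,\delta_1)=(-1,1)$. Theorem A now follows from Theorem B. ∎

### 5.3. Proof of Theorem C(2)

Use coordinates $[x_1:x_2:z]$ on $\mathbb P^2$, and put $y_\alpha=x_\alpha|_\ell$. Let $\varepsilon_s$ be an equation of $E_s$, and use it to trivialize $\mathcal O(E_s)$ near $\ell$. Write $x_\alpha-p_{s\alpha}z=\varepsilon_sx_{s\alpha}$.

Here $e_0\Pi=\Gamma(\mathcal O)$ and $e_s\Pi=\Gamma(\mathcal O(-E_s))$. Apply (F2) to $\mathcal L=\mathcal O(-\ell)$ and define
$$B_\alpha u=x_\alpha z^{-1}u,\qquad B_{s\alpha}u=x_{s\alpha}z^{-1}u,\qquad d_sw=\varepsilon_sw .$$
Let $I$ be the inclusion $e_\infty\Pi\subset e_0\Pi$. Sections killed by $z$ are supported on $\ell$. So $I_s=\varepsilon_s^{-1}I$ is defined, and it identifies $e_\infty\Pi$ with the kernel of $z$ on $e_s\Pi$.

Clearly $d_sB_{s\alpha}=B_\alpha-p_{s\alpha}$ and $d_sI_s=I$. The expressions
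$$zB_1B_2u=x_1x_2z^{-1}u,\qquad zB_{s1}d_sB_{s2}u=\varepsilon_sx_{s1}x_{s2}z^{-1}u$$
are symmetric in the indices $1$ and $2$. Hence there are unique $J$ and $J^{(s)}$ with
$$[B_1,B_2]=IJ,\qquad B_{s1}d_sB_{s2}-B_{s2}d_sB_{s1}=I_sJ^{(s)}.$$
Applying $d_s$ to the second equation gives $IJ^{(s)}=IJ$, so $J^{(s)}=J$. Thus all the stated relations hold in $\Pi$.

In the presented algebra, the last relation can be written as
$$I_sJ=B_{s1}(B_2-p_{s2})-B_{s2}(B_1-p_{s1}).$$
The relations then eliminate the subpaths $IJ$, $I_sJ$, $d_sB_{s\alpha}$ and $d_sI_s$. Each step lowers the total number of letters $J$ and $d_s$. So the presented algebra is spanned by
$$e_s,\quad I_s,\quad e_\infty,\quad w,\quad B_{s\alpha}w,\quad Jw,$$
where $w=B_{\alpha_k}\cdots B_{\alpha_1}u$, $k\ge0$ and $u\in\{e_0,I,d_1,\dots,d_t\}$.

Give each letter $B$ degree $1$, and give $J$ degree $2$. The listed elements of degree $0$ form a basis of $\operatorname{End}\mathcal P$.

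Since $n=1$, we have $Y_k=H^0(\mathcal P_k|_\ell)$ and $Y_{k+1}=Y_k\otimes H^0(\mathcal O(1))$. The symbols $\sigma_0(u)$ form a basis of $Y_0$. For $w$ of degree $k$,
$$\sigma_{k+1}(B_\alpha w)=\sigma_{k+1}(B_{s\alpha}w)=\sigma_k(w)\otimes y_\alpha .$$
By induction, the basis criterion holds at the vertices $0$ and $s$.

At the vertex $\infty$, the image of $\kappa$ is zero in degree $1$, because $H^0(\mathcal P|_\ell(-1))=0$. In degree $k+2$ the source of $\kappa$ is $H^0(\mathcal P_{k+1}|_\ell(-1))=Y_k$, and $\sigma_{k+2}(Jw)=\kappa(\sigma_kw)$. So the criterion holds there too. The spanning set therefore maps to a basis of $\Pi$. ∎

### 5.4. Proof of Theorem C(3)

Apply the construction $\mathcal G\mapsto\mathcal G^+$ repeatedly and $G$-equivariantly to $\mathcal O$ and $\mathcal O_{\mathbb P^1}$ on $\mathbb P^2$. The unions are $G$-equivariant sheaves $\mathcal Q_0$ and $\mathcal Q_\infty$. By §5.3 with $t=0$, the opposite endomorphism algebra of their sum is $\mathbb A$. The definitions of $B_\alpha$, $I$ and $J$ show that $G$ acts as stated.

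The construction is local near $\ell$ and commutes with tensoring by representations of $G$. So on $X^\circ$ the summand of $\widetilde{\mathcal P}$ at the vertex $a$ is $\rho_a\otimes\mathcal Q_{\bar a}$.

Away from $\ell$ we have $\widetilde{\mathcal P}=T$, $\mathcal Q_0=\mathcal O$ and $\mathcal Q_\infty=0$. Hence morphisms between these summands over $X^\circ$ extend uniquely to $X$, by (2.1). They also extend uniquely to $[\mathbb P^2/G]$, by Hartogs' theorem. Therefore
$$e_a\Pi e_b=\operatorname{Hom}_{\mathbb P^2}(\rho_a\otimes\mathcal Q_{\bar a},\,\rho_b\otimes\mathcal Q_{\bar b})^G,$$
which is the stated formula. ∎

## 6. Comparison with the earlier cases

**Rank one.** Take $r=1$ and $a=0$ in Theorem A, so that $v_0=v_1=c$ and $\mathcal E=\mathcal I_Z$. The triangle
$$\mathcal O_Z\to\mathcal I_Z(-\ell)[1]\to\mathcal O(-\ell)[1]$$
shows that $V_0\oplus V_1$ is a submodule. So all $J_q$ vanish on $P^n(1,0,c)$, which is reduced because the Hilbert scheme is smooth. The remaining equations are the transposes of the equations (P1) of [BBLR1], with $I={}^te$.

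**The minimal case.** If $v_0=0$, the data are a surjection $I:W\to V_1$ and $n-1$ maps $V_1\to\ker I$. The moduli space is the total space of $(T^\vee\operatorname{Gr}(v_1,r))^{\oplus(n-1)}$, as found in [BLR].

**The third family of equations is necessary.** Up to reversing the arrows, the quiver in Theorem A is the one used in rank one in [BBLR2]. The equations $J_qA_1=J_{q+1}A_2$ hold automatically in both cases above, but they cannot be dropped in general.

Take $n\ge3$, $r\ge2$, $a=0$ and $c=1$. Stability then means $(A_1,A_2)\ne0$ and $I\ne0$. The first two families of equations say that $(C_q)$ lies in a line determined by $[A_1:A_2]$, and that each $J_q$ lies in $\ker I$. Alone, they define a quotient of dimension $2+n(r-1)$. This exceeds $\dim\mathcal M^n(r,0,1)=2r$.
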